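\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\kf}{\mathfrak k}
\newcommand{\p}{\mathfrak p}\newcommand{\af}{\mathfrak a}\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}\newcommand{\lf}{\mathfrak l}\newcommand{\s}{\mathfrak s}
\newcommand{\e}{\mathfrak e}\newcommand{\f}{\mathfrak f}
\newcommand{\so}{\mathfrak{so}}\newcommand{\su}{\mathfrak{su}}\newcommand{\spin}{\mathfrak{spin}}
\renewcommand{\sl}{\mathfrak{sl}}\renewcommand{\sp}{\mathfrak{sp}}
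\newcommand{\Oc}{\mathcal O}\newcommand{\Cc}{\mathcal C}
\newcommand{\pr}{\operatorname{pr}}\newcommand{\AV}{\operatorname{AV}}
\newcommand{\Ad}{\operatorname{Ad}}\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}

\title[Classification of discrete pairs]{Classification of reductive pairs with\\ discretely decomposable restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs $(\g,\h)$, with $\g$ real simple and $\h$ reductive, for which some infinite-dimensional irreducible $(\g,K)$-module decomposes discretely over $\h$. The answer was known for symmetric pairs. For each discrete series representation we also find all reductive subalgebras over which it decomposes discretely.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Discrete pairs}
Let $\g$ be a non-compact simple real Lie algebra, possibly with a complex structure. Fix a Cartan involution $\theta$ and write $\g=\kf+\p$. Let $\h$ be a reductive algebraic subalgebra, which we take to be $\theta$-stable. The sum of its non-compact simple ideals is denoted $\h_{\rm n}$.

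Following Kobayashi \cite{K3}, a $(\g,K)$-module is \emph{discretely decomposable} over $\h$ if it is a union of $\h$-submodules of finite length. We call the pair $(\g,\h)$ \emph{discrete} if this holds for some infinite-dimensional irreducible $(\g,K)$-module of some connected group $G$ with Lie algebra $\g$ and finite center.

The discrete symmetric pairs were classified by Kobayashi and Oshima \cite{KO2}. Beyond these, to our knowledge, only special families have been treated. They include Kobayashi's examples \cite{K1}, dual pairs with a compact member \cite{HPS}, Klein four symmetric pairs \cite{He}, and discrete series restricted to $\sl(2,\R)$ \cite{DGV}. In this paper we solve the problem for all reductive $\h$.

\subsection{Main result}
There are two classical sources of discrete pairs. If $\g$ is Hermitian, we call $\h$ \emph{holomorphic} when $\h\cap\p$ is stable under the center of $\kf$. If $\g$ is one of the \emph{quaternionic} algebras $\g_{2(2)}$, $\f_{4(4)}$, $\e_{6(2)}$, $\e_{7(-5)}$, $\e_{8(-24)}$, then $\kf$ has an ideal $\s\cong\su(2)$ belonging to a long root. We call $\h$ \emph{quaternionic} when $\h\cap\p$ is stable under $\s$. These subalgebras are listed in \cite{Sa,Ih} and \cite{Tas}, respectively.

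\begin{theorem}\label{main}
The pair $(\g,\h)$ is discrete if and only if the center of $\h$ is compact and every non-compact simple ideal $\h_0$ of $\h$ satisfies one of the following:
\begin{enumerate}
\item $\h_0=\g$,
\item $\h_0$ is holomorphic,
\item $\h_0$ is quaternionic,
\item $(\g,\h_0)$ is isomorphic to a pair in Table 1 or Table 2.
\end{enumerate}
In that case the module can be chosen unitary. If moreover the centralizer of $\h_{\rm n}$ is compact, it can be chosen with finite multiplicities over $\h$.
\end{theorem}

\begin{table}[ht]
\[\begin{array}{rlll}
&\g&\h_0\\ \hline
(1)&\sl(2k,\R)&\sp(k,\R),\ \sl(k,\C)\\
(2)&\sl(4k,\R)&\sp(k,\C),\ \sl(k,\HH)\\
(3)&\sl(16,\R)&\spin(9,1)\\ \hline
(4)&\so(p,q)&\so(p,r),\ \su(\frac p2,\frac r2),\ \sp(\frac p4,\frac r4)&p\ge3,\ 1\le r\le q\\
(5)&\so(p,q)&\g_{2(2)}\subset\so(p,7-p)&p=3,4\\
(6)&\so(4,q)&\spin(4,3)\subset\so(4,4)\\
(7)&\so(8,q)&\spin(8,1)\subset\so(8,8)\\ \hline
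(8)&\sp(n,\R)&\sp(k,\C),\ \sp(a,b),\ \spin(6,1),\ \spin(10,1)\\
(9)&\su(p,q)&\sp(a,b),\ \spin(6,1)\\
(10)&\so^*(2n)&\spin(6,1)\\
(11)&\sp(p,q)&\sp(a,b)\\
(12)&\sp(n,\C)&\sp(k,\C),\ \sp(a,b)\\ \hline
(13)&\sl(2k,\C)&\sp(k,\C),\ \sl(k,\HH)\\
(14)&\so(n,\C)&\so(n-1,\C),\ \so(n-1,1)&n\ge7\\
(15)&\so(n,\C)&\g_2^\C&n=7,8\\ \hline
\end{array}\]
\centerline{Table 1}
\end{table}

\begin{table}[ht]
\[\begin{array}{ll|ll}
\g&\h_0&\g&\h_0\\ \hline
\g_{2(2)}&\sl(3,\R)&\f_{4(-20)}&\so(8,1)\\
\f_{4(4)}&\so(5,r)&\e_{6(-14)}&\so(8,1),\ \f_{4(-20)}\\
\e_{6(2)}&\so(6,r),\ \su(4,1),\ \so^*(10)&\e_{7(-25)}&\so(10,1)\\
\e_{7(-5)}&\so(8,r),\ \su(6,1),\ \f_{4(-20)},\ \e_{6(-14)}&\g_2^\C&\sl(3,\C)\\
\e_{8(-24)}&\so(12,r)&\f_4^\C&\so(8,\C),\ \so(9,\C),\\
\e_{6(6)}&\sl(3,\HH),\ \f_{4(4)}&&\so(8,1),\ \f_{4(-20)}\\
\e_{7(7)}&\su(5,1),\ \so^*(10),\ \so^*(12),\ \e_{6(2)}&\e_6^\C&\f_4^\C,\ \e_{6(-26)}\\
\e_{8(8)}&\su(8,1),\ \f_{4(-20)},\ \e_{6(-14)},\ \e_{7(-5)}\\ \hline
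\end{array}\]
\centerline{Table 2 \quad ($r=1,2,3$)}
\end{table}

\begin{remark}\

1. In Table 1 the defining module of $\g$ is the sum of a trivial $\h_0$-module and one copy of the standard or spin module of $\h_0$. In row (8) that copy is $\C^{2k}$, $\HH^{a+b}$, $\HH^4$ or $\R^{32}$. There is some overlap between (iv) and (i), (ii).

2. In Table 2 every embedding of $\h_0$ into $\g$ qualifies. The embeddings into $G_2$ come from the long roots. The algebra $\su(8,1)$ is obtained from the involution $\operatorname{diag}(-1,\dots,-1,1)$ in the subgroup of type $A_8$ of $E_8$. All others arise from chains of symmetric pairs \cite{Ber}.

3. Suppose $\h_{\rm n}\ne0$. Then its centralizer is automatically compact, unless the restricted root system of $\g$ is $C_r$ or $BC_r$ with $r\ge2$. See Lemma \ref{roots}.
\end{remark}

For the discrete series we can also say which modules decompose. Let $\Psi$ be the positive system, relative to a compact Cartan subalgebra, for which the Harish-Chandra parameter is dominant. Let $\rho_{\rm n}$ be half the sum of its non-compact roots, and let $\kf_\Psi$ be the ideal of $\kf$ generated by $i\rho_{\rm n}$.

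\begin{theorem}\label{ds}
A discrete series module attached to $\Psi$ is discretely decomposable over $\h$ if and only if $\h\cap\p$ is stable under $\kf_\Psi$.
\end{theorem}

For symmetric pairs these modules were determined in \cite{DV,KO1}. The sufficiency goes back in essence to \cite{GW2,DV}. The new part is the necessity for arbitrary $\h$.

\subsection{Method of proof}
The plan comes from the classification of real spherical pairs by Knop, Kr\"otz, Pecher and Schlichtkrull \cite{KKPS}. They use a geometric condition which is inherited by larger subalgebras, and they test it on the smallest flag varieties. Along a tower of subalgebras the condition forces a factorization, to which Onishchik's list applies.

Discreteness is not inherited by larger subalgebras. Our first step replaces it by a condition which is: no minimal nilpotent element of $\g$ is orthogonal to the normalizer of $\h_{\rm n}$ (Proposition \ref{D}). For $\sl(n,\R)$ and $\sl(n,\HH)$ this gives a factorization of $\kf$. For $\so(p,q)$ it gives a tower $\h\subset\so(W)\subset\g$ and a factorization of the middle term. The other classical algebras are treated through a tower $\h\subset\g\subset\sp(V)$, or through the shared orbits of \cite{BK}. In that tower and in the exceptional algebras we use an identity on the weight spaces of a split torus of $\h$, see \eqref{identity}.

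The idea of testing discreteness on the minimal orbit is due to \cite{KO2}. The orthogonality condition was studied for symmetric pairs in \cite{Ok} and for complex pairs in \cite{Pa}.

\subsection{Motivation}
The first stage of Kobayashi's program for branching laws \cite{K4} asks when restrictions have finite multiplicities and when they have no continuous spectrum. Real spherical pairs govern the first question. Theorem \ref{main} lists the pairs for which the second has a positive answer on the level of $(\g,K)$-modules. For these pairs one can look for algebraic branching laws. One instance is the restriction of the minimal representation of split $E_8$ to $\su(8,1)$.

\section{Generalities}

Let $B$ be the Killing form and put $\la x,y\ra=-B(x,\theta y)$. All subalgebras are $\theta$-stable and algebraic. We write $\h=\kf_\h+\p_\h$ and let $K_H$ be the connected subgroup belonging to $\kf_\h$. The orthogonal projection $\pr:\g\to\h$ is $H$-equivariant. An \emph{invariant} always means a homogeneous invariant polynomial of positive degree.

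\subsection{Associated varieties}
Let $X$ be an irreducible $(\g,K)$-module. Its associated variety $\AV(X)\subset\p_\C$ is a closed $K_\C$-stable cone. It is non-zero if $\dim X=\infty$. The next lemma is due to Kobayashi \cite{K3}.

\begin{lemma}\label{AV}\
\begin{enumerate}
\item If $X$ is discretely decomposable over $\h$, then $f\circ\pr$ vanishes on $\AV(X)$ for every $H$-invariant $f$ on $\h_\C$.
\item Let $\h$ have compact center. Suppose that a closed connected subgroup $K'\subset K$ normalizes $\h_{\rm n}$ and that all $K'$-invariants vanish on $\AV(X)$. Then $X$ has finite $K'$-multiplicities and is discretely decomposable over $\h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $D$ be a central element of $U(\h)$ with symbol $f$. A monic polynomial in $D$ kills a generator of $X$. Hence a power of $f\circ\pr$ vanishes on $\AV(X)$.

(ii) Let $R$ be the quotient of $S(\p_\C)$ by the annihilator of $\operatorname{gr}X$. Then $R^{K'}$ is finite-dimensional, and each $K'$-isotypic component of $\operatorname{gr}X$ is a finite $R^{K'}$-module. The center of $U(\h_{\rm n})$ commutes with $K'$, so it acts locally finitely. The remaining ideals of $\h$ lie in $\kf$. Thus the center of $U(\h)$ acts locally finitely, and by Harish-Chandra's theorem every vector generates an $\h$-module of finite length.
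\end{proof}

\subsection{Large subalgebras}
Let $\af\subset\p$ be maximal abelian, let $\beta$ be the highest restricted root, and put $m_\g=\dim\g_\beta$. The Weyl conjugates of $\beta$ are called \emph{long}. The elements of
\[\Oc=\Ad(G)(\g_\beta\setminus0)=\Ad(K)(\g_\beta\setminus0)\]
are called \emph{minimal}. The set $\Oc\cup\{0\}$ is a closed cone. For $e\in\Oc$ put $H_e=[\theta e,e]$. Then
\begin{equation}\label{He}
|H_e|=|\beta|\,|e|^2,\qquad \la H_e,\xi\ra=\la[\xi,e],e\ra\quad(\xi\in\p).
\end{equation}
We call $e$ \emph{normalized} if $(e,H_e,-\theta e)$ is an $\sl_2$-triple. In that case $|H_e|=|e-\theta e|$.

Let $\Cc$ be the set of highest weight vectors of the $K$-module $\p_\C$, for all choices of Borel subalgebra of $\kf_\C$. It is one $K_\C$-orbit, or two complex conjugate orbits if $\g$ is Hermitian. Every non-zero closed $K_\C$-stable cone contains one of them. The Kostant--Sekiguchi correspondence matches $\Oc$ with $\Cc$ (see \cite{Ok} and \cite[Section 2]{KO2}). Explicitly, $\Cc$ consists of the non-zero multiples of the vectors
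\[c(e)=H_e+i(e-\theta e),\qquad e\in\Oc\text{ normalized}.\]
The moment map of $K$ takes at $c(e)$ a non-zero multiple of $e+\theta e$.

\begin{lemma}\label{large}
For a subalgebra $\n\subset\g$ the following are equivalent:
\begin{enumerate}
\item $\Oc\cap\n^\perp=\emptyset$,
\item $\Oc\cap\kf_\n^\perp=\emptyset$,
\item all $K_N$-invariants on $\p_\C$ vanish on $\Cc$.
\end{enumerate}
\end{lemma}

Such a subalgebra will be called \emph{large}. Any subalgebra containing a large one is large.

\begin{proof}
By the Kempf--Ness theorem, (iii) fails exactly when the moment map of $K_N$ has a zero on $\Cc$. So (ii) and (iii) are equivalent, and (ii) clearly implies (i).

Assume (i). By compactness $|e|\le C|\pr_\n e|$ for all $e\in\Oc$. Suppose that $e\in\Oc$ is orthogonal to $\kf_\n$. Then $\xi=\pr_\n e$ is a non-zero element of $\p$. All vectors $\exp(t\ad\xi)e$ project to $\xi$, so they stay bounded. Since $\ad\xi$ is symmetric, $[\xi,e]=0$. But $e\in[\g,e]$, and hence $|\xi|^2=B(\xi,e)=0$. This is a contradiction.
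\end{proof}

\subsection{Property (D)}
Let $\af_\h\subset\p_\h$ be maximal abelian, with $\af_\h\subset\af$. We write $\g^\mu$ for its weight spaces.

\begin{proposition}\label{D}
Let $\h$ be semisimple without compact ideals, and let $\z$ be its centralizer. The following are equivalent:
\begin{enumerate}
\item $B(\pr\xi,\pr\xi)=0$ for all $\xi\in\Cc$,
\item $\Oc\cap\h^\perp\subset\z$,
\item $\Oc\cap\h^\perp\cap\g^\mu=\emptyset$ for all $\mu\ne0$,
\item the normalizer $\h+\z$ is large.
\end{enumerate}
\end{proposition}

In this case we say that $\h$ has \emph{property} (D).

\begin{proof}
Assume (i). Evaluating at $c(e)$ gives
\begin{equation}\label{conformal}
|\pr H_e|=|\pr(e-\theta e)|\qquad(e\in\Oc\text{ normalized}).
\end{equation}
Let $e\in\Oc\cap\h^\perp$ and $\xi\in\p_\h$. Then $\pr H_e=0$, so $\la[\xi,e],e\ra=0$ by \eqref{He}. The same applies to each $\exp(t\ad\xi)e$. The norm of this vector is therefore constant, which forces $[\xi,e]=0$. As $\p_\h$ generates $\h$, we obtain (ii). Clearly (ii) implies (iii).

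Suppose that $e\in\Oc$ is orthogonal to $\h+\z$. Then $e\notin\z$. After conjugation by $K_H$ we may assume $[\af_\h,e]\ne0$. For a suitable generic $\xi\in\af_\h$, the ray through $\exp(t\ad\xi)e$ converges to a ray in some $\g^\mu$ with $\mu\ne0$. This ray lies in $\Oc\cap\h^\perp$. Thus (iii) implies (iv). Finally, (iv) implies (i) by Lemma \ref{large}.
\end{proof}

\begin{corollary}\label{nec}\
\begin{enumerate}
\item If $(\g,\h)$ is discrete, then $\h$ has compact center and $\h_{\rm n}$ has {\rm(D)}.
\item $\h_{\rm n}$ has {\rm(D)} if and only if all its simple ideals have {\rm(D)}.
\item Holomorphic and quaternionic simple subalgebras have {\rm(D)}.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By Lemma \ref{AV}, each real $H$-invariant vanishes on an orbit in $\Cc$, hence on all of $\Cc$. This gives (D). Since $\Cc$ spans $\p_\C$, it also shows that the center of $\h$ is orthogonal to $\p$.

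(ii) Condition (i) of Proposition \ref{D} passes to sums, and condition (iv) passes to ideals.

(iii) The center of $\kf$ acts on each orbit in $\Cc$ by a non-trivial character, so it is large. In the quaternionic case $\p_\C=\C^2\otimes U$, and $\Cc$ consists of pure tensors. Hence $\s$ is large.
\end{proof}

From here to the end of Section \ref{exc}, $\h$ is simple and non-compact. Our task is to decide when it has (D).

\subsection{Restricted roots}
Let $\beta_\h$ be the highest restricted root of $\h$ and $m_\h$ its multiplicity. The algebras with $m_\h>1$ are
\begin{equation}\label{mlist}
\begin{array}{c|cccccc}
\h&\text{complex}&\sp(a,b)&\sl(k,\HH)&\f_{4(-20)}&\e_{6(-26)}&\so(m+1,1)\\ \hline
m_\h&2&3&4&7&8&m
\end{array}
\end{equation}
The coroot $\beta_\h^\vee$ is a long coroot of $\h_\C$ if $m_\h=1$. Otherwise it is a sum of two orthogonal long coroots \cite{Ok}. Here a long coroot means the coroot of a long root. Unless stated otherwise, $\g(j)$ and $\h(j)$ denote the eigenspaces of $\beta_\h^\vee$.

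\begin{lemma}\label{roots}
Suppose that $\h$ has {\rm(D)}.
\begin{enumerate}
\item For $\mu\ne0$ and $e\in\Oc\cap\g^\mu$ one has
\begin{equation}\label{identity}
|\pr e|/|e|=|\mu|/|\beta|.
\end{equation}
\item Each long root of $\g$ restricts to zero or to a root of $\h$. Moreover $\g(j)=0$ for $|j|>2$, $\g(2)=\g^{\beta_\h}$, and $m_\h\ge m_\g$.
\item If the long roots of $\g$ form an irreducible root system, then $\z$ is compact and $\h$ is large.
\item If in {\rm(iii)} also $m_\h=1$, then $\h(2)=\g(2)$ is a long root space of $\g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The element $H_e$ commutes with $\af_\h$, so $\pr H_e\in\af_\h$. By \eqref{He} its norm is $|\mu||e|^2$. The vectors $\pr e$ and $\pr\theta e$ have opposite weights and are thus orthogonal. Now use \eqref{conformal}.

(ii) The first claim follows from (i). Every root of $\g$ is a convex combination of long roots. A root of $\h$ takes a value $\le2$ on $\beta_\h^\vee$, with equality only for $\beta_\h$. This gives the next two claims. Finally, $\pr$ maps a long root space in $\g(2)$ injectively into $\h(2)$.

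(iii) Suppose $0\ne\eta\in\z\cap\p$, and choose $\af$ to contain $\eta$. By irreducibility, the long roots which are non-zero on $\af_\h$ span $\af^*$. So one of them is non-zero on $\eta$. Its root space is orthogonal to $\h$, contrary to (i). Hence $\z$ is compact, and $\h$ is large by Proposition \ref{D}(ii).

(iv) By (ii) we have $m_\g=1$. If two long roots form an angle of $60^\circ$, then all non-zero vectors in the sum of their root spaces are minimal. By (i), such a plane cannot lie in $\g(2)$. Take $\beta_\h^\vee$ dominant. Any positive long root is joined to $\beta$ by adding simple roots of the long root system, one at a time. It follows that $\beta$ is the only long root with value $2$. By convexity $\g(2)=\g_\beta$.
\end{proof}

\subsection{Factorizations}
We need the following part of Onishchik's classification \cite{On}, see also \cite[Section 2.3]{KKPS}.

\begin{proposition}\label{Oni}
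Let $N\ge3$ and let $\n\subset\so(N,\C)$ be reductive with $\n+\so(N-1,\C)=\so(N,\C)$. Then $\n$ is one of
\begin{gather*}
\so(N,\C),\qquad \sl(k,\C)+\f\ \ (N=2k,\ \f\subset\C),\qquad \sp(k,\C)+\f\ \ (N=4k,\ \f\subset\sp(1,\C)),\\
\g_2^\C\ \ (N=7),\qquad \spin(7,\C)\ \ (N=8),\qquad \spin(9,\C)\ \ (N=16).
\end{gather*}
The algebra $\sp(n,\C)$ is not a sum of two proper reductive subalgebras.
\end{proposition}

\subsection{The Hermitian case with $m_\h=1$}

\begin{lemma}\label{unit}
Let $\h$ have {\rm(D)} and let $\mu$ be a root of $\h$ of multiplicity one. Suppose that $\g^\mu$ is a simple Euclidean Jordan algebra, with trace form proportional to $\la\cdot,\cdot\ra$, whose primitive idempotents are minimal. Then $\h\cap\g^\mu$ is spanned by the unit.
\end{lemma}

\begin{proof}
Let $x$ span $\h\cap\g^\mu$. The primitive idempotents $c$ have equal norms, form a connected set, and span $\g^\mu$. By \eqref{identity} the function $\la x,c\ra$ is constant. So is $\la 1,c\ra$. Hence $x\in\R1$.
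\end{proof}

\begin{lemma}\label{hol}
If $\g$ is Hermitian, $\h$ has {\rm(D)} and $m_\h=1$, then $\h$ is holomorphic.
\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_r$ be the long roots occurring in $\g(2)$. Then $\g(2)$ is the sum of the root spaces of the roots $\frac12(\gamma_i+\gamma_j)$. This is the Jordan algebra of a holomorphic subalgebra of tube type, and it satisfies the hypothesis of Lemma \ref{unit} (see \cite{FK}). Its unit is $u=\sum e_i$. Here the $e_i\in\g_{\gamma_i}$ are normalized, and the complex structure $J$ of $\p$ maps $H_{e_i}$ to $e_i-\theta e_i$.

By Lemma \ref{unit} we have $u\in\h$. So $\p_\h$ contains both $[\theta u,u]$ and $J[\theta u,u]=u-\theta u$. The $\kf_\h$-module $\p_\h$ is irreducible, and therefore $J\p_\h=\p_\h$.
\end{proof}

\section{The special linear algebras}

\begin{proposition}\label{SL}
A proper subalgebra $\h\subset\sl(n,\R)$, $n\ge3$, has {\rm(D)} if and only if it appears in rows {\rm(1)--(3)}. No proper subalgebra of $\sl(n,\HH)$ has {\rm(D)}.
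\end{proposition}

\begin{proof}
The minimal elements are the nilpotent endomorphisms of rank one. They fill out the $B$-orthogonal complements of the stabilizers $\g_x$, where $x$ runs through projective space. By Lemmas \ref{large} and \ref{roots}(iii), property (D) holds if and only if $K_H$ is transitive on projective space. Equivalently,
\[\kf=\kf_\h+\kf_x.\]
For $\sl(n,\HH)$, Proposition \ref{Oni} gives $\kf_\h=\kf$, and hence $\h=\g$.

For $\sl(n,\R)$, the algebra $\kf_\h$ is a compact form of an algebra in Proposition \ref{Oni}. The space $\p_\h$ is an irreducible summand of $\p=S^2_0\R^n$, on which $\kf_\h$ acts as the isotropy algebra of a symmetric space. We go through the list.
\begin{itemize}
\item For $\so(n)$, $\g_2$ and $\spin(7)$ the module $\p$ is irreducible, so $\h=\g$.
\item For $\su(k)+\f$ we have $\p=\operatorname{Herm}_0(k,\C)+S^2\C^k$. This yields $\sl(k,\C)$ and $\sp(k,\R)$.
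\item For $\sp(k)+\f$ with $k\ge2$ we have $\p=\operatorname{Herm}_0(k,\HH)+\sp(k)\otimes\R^3$. Cartan's list forces $\f=0$, and we obtain $\sl(k,\HH)$ and $\sp(k,\C)$.
\item For $\spin(9)$ the summands have dimensions $9$ and $126$. Only the first qualifies, and it yields $\spin(9,1)$.
\end{itemize}
In all these cases $K_H$ is transitive on the sphere.
\end{proof}

\section{The orthogonal algebras}

\begin{proposition}\label{SO}
Let $\g=\so(p,q)$ with $p+q\ge5$. A proper subalgebra $\h$ has {\rm(D)} if and only if it is holomorphic or appears in rows {\rm(4)--(7)}, up to interchanging $p$ and $q$.
\end{proposition}

\begin{proof}
If $\g$ has real rank one, then $m_\h\ge m_\g$ gives $\g_{\pm\beta}\subset\h$, so $\h=\g$. Now let $p,q\ge2$. Write $\R^{p,q}=V_+\oplus V_-$ and $\p=V_+\otimes V_-$. The set $\Cc$ consists of the tensors $x\otimes y$ with $x$ and $y$ complex isotropic. Assume (D) and put $\n=\h+\z$.

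We claim that $K_N$ is transitive on the unit sphere of $V_+$ or of $V_-$. Otherwise there are non-zero harmonic $K_N$-invariants $f(x)$ and $g(y)$. A product $f^kg^l$ of equal degrees in $x$ and $y$ comes from a $K_N$-invariant on $\p_\C$. It does not vanish on $\Cc$, which contradicts Lemma \ref{large}. So we may assume transitivity on the sphere of $V_+$, and we let $p=\dim V_+$.

The biquadratic form $|\pr(x\otimes y)|^2$ vanishes on $\Cc$. It therefore equals $a(x)|y|^2+|x|^2b(y)$ with quadratic forms $a$ and $b$. By averaging these can be taken $K_N$-invariant, and then $a$ is a multiple of $|x|^2$. After changing $b$ we have
\[|\pr(x\otimes y)|^2=|x|^2\,b(y).\]
Let $W_-\subset V_-$ be the orthogonal complement of $\ker b$, and put $W=V_+\oplus W_-$. The formula shows that $\h$ annihilates $\ker b$, and that $\p_\h x=W_-$ for every unit vector $x\in V_+$. Let $\n'$ be the image of $\kf_\n+\p_\h$ in $\so(W)$. Then $\n'x=\so(W)x$, that is,
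\[\so(W)=\n'+\so(W)_x.\]

Proposition \ref{Oni} applies to $\n'_\C$. The algebra $\h$ is the only non-compact ideal of $\n'$. As $W$ is a real module, the possibilities for $\h$ are
\[\so(W),\quad\su(\tfrac p2,\tfrac r2),\quad\sp(\tfrac p4,\tfrac r4),\quad\g_{2(2)},\quad\spin(4,3),\quad\spin(8,1),\]
where $r=\dim W_-$, together with the following two, which we exclude.

First, $\h$ may be $\sl(k,\R)$ with $k\ge3$ or $\sp(k,\R)$ with $k\ge2$, acting on $W=U\oplus U^*$ with $U$ isotropic. Then $\Lambda^2U$ is orthogonal to $\h$ and contains minimal vectors of non-zero weight. Second, $\h$ may be $\spin(5,4)$ acting on $\R^{8,8}$. Then $\beta$ restricts to $(1,1,1,0)$, which is not a root of $B_4$. Both cases contradict Lemma \ref{roots}.

If $p=2$, the remaining algebras are holomorphic. If $p\ge3$, they form rows (4)--(7).

Conversely, in rows (4)--(7) the stabilizer in $K_H$ of any $y\in V_-$ is transitive on the sphere of $V_+$. This is clear in row (4). In rows (5) and (6) the group $K_H$ acts through unit quaternions, by $(ux\bar u,vy\bar u)$ on $\operatorname{Im}\HH\oplus\HH$ and by $(vx\bar u,wy\bar u)$ on $\HH\oplus\HH$. In row (7) it is the factorization $\so(8)=\so(7)+\spin(7)$. It follows that
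\begin{equation}\label{cone}
\text{all $K_H$-invariants vanish on }\{x\otimes y\in\p_\C\mid x\text{ isotropic}\}.
\end{equation}
This set contains $\Cc$, so $\h$ is large.
\end{proof}

\section{The symplectic tower}

\begin{proposition}\label{SP}
Let $\g$ be $\sp(n,\R)$, $\su(p,q)$, $\so^*(2n)$, $\sp(p,q)$ or $\sp(n,\C)$. Then $\h$ has {\rm(D)} if and only if it is holomorphic or appears in rows {\rm(8)--(12)}.
\end{proposition}

\begin{proof}
Let $V$ be the defining module and $\phi$ its invariant form. Put $\epsilon=i$ if $\phi$ is Hermitian and $\epsilon=1$ otherwise. Then $\omega=\operatorname{Re}(\epsilon\phi)$ is a real symplectic form, and we have a tower $\h\subset\g\subset\sp(V,\omega)$.

Up to sign, the minimal elements of $\g$ are the maps $y\mapsto x\epsilon\phi(x,y)$ with $x$ isotropic. Such a map has weight $\mu\ne0$ exactly when $x$ has weight $\mu/2$, and then $x$ is automatically isotropic. So condition (iii) of Proposition \ref{D} reads
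\begin{equation}\label{S}
\omega(\h x,x)\ne0\quad\text{for every weight vector $x\in V$ of non-zero weight.}
\end{equation}
In particular, $\h$ has (D) in $\g$ if and only if it has (D) in $\sp(V,\omega)$.

Assume (D). If $m_\h=1$, then $m_\g=1$. Hence $\g$ is Hermitian and Lemma \ref{hol} applies. So let $m=m_\h\ge2$, and work in $\sp(V,\omega)$.

By Lemma \ref{roots}(ii), the eigenvalues of $\beta_\h^\vee$ on $V$ lie in $\{0,\pm1\}$. The part of $\sp(V,\omega)$ of degree two can be identified with the symmetric endomorphisms of $V(1)$. For $P\in\h(2)$ we have $[\theta P,P]\in\R\beta_\h^\vee$, which means that $P^2$ is scalar. Thus $\h(2)$ has a basis $P_1,\dots,P_m$ of anticommuting symmetric involutions. This is a Clifford system, and we use a computation familiar from \cite{FKM}.

Let $E_\pm$ be the eigenspaces of $P_1$, both of dimension $l$. For $x=x_++x_-$,
\[\la P_1x,x\ra=|x_+|^2-|x_-|^2,\qquad \la P_ix,x\ra=2\la P_ix_+,x_-\ra\quad(i\ge2).\]
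If $|x_+|=1$, the vectors $P_2x_+,\dots,P_mx_+$ are orthonormal in $E_-$. So the $m$ forms have no common zero $x\ne0$ if and only if $l=m-1$. Hence \eqref{S} holds on $V(1)$ if and only if
\begin{equation}\label{dimV}
\dim V(1)=2m-2.
\end{equation}
In that case $P_2,\dots,P_m$ define an orthogonal multiplication $\R^l\times\R^l\to\R^l$. By Hurwitz's theorem $m\in\{2,3,5,9\}$.

Let $W$ be a non-trivial irreducible summand of $V$. Each non-zero element of $\h(2)$ maps $W(-1)$ bijectively onto $W(1)$, so $\dim W(1)\ge m$. By \eqref{dimV} there is only one such summand. It is self-dual, and its highest weight takes the value $1$ on $\beta_\h^\vee$.

Now use \eqref{mlist}. For $m=3$ we get $\sp(a,b)$ on $\HH^{a+b}$. For $m=5$ and $m=9$ we get the spin modules $\HH^4$ and $\R^{32}$. For $m=2$, both $\h$ and $W$ are complex, and $W(1)$ is a complex line. Then $W$ has Dynkin index one, so it is the standard module of $\sl(k,\C)$ or $\sp(k,\C)$. Self-duality leaves the latter.

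Conversely, \eqref{dimV} holds in these four cases, and all non-zero weights are conjugate to $\beta_\h/2$. So \eqref{S} holds.

It remains to see which of the four modules carry a form of the type of $\phi$. The module $\C^{2k}$ has a complex symplectic form but no Hermitian form. The module $\HH^{a+b}$ has a quaternionic Hermitian form, and its invariant complex bilinear form is skew. The module $\HH^4$ has a quaternionic skew-Hermitian form, and its invariant complex bilinear form is symmetric. The module $\R^{32}$ has no complex structure. This gives rows (8)--(12).
\end{proof}

\section{The complex cases}

We use the following result of Brylinski and Kostant \cite{BK}, see also \cite{Pa}. Let $\lf\subsetneq\g$ be complex simple Lie algebras. Then $L$ has an open orbit in the minimal nilpotent orbit of $\g$ if and only if $(\g,\lf)$ is one of
\begin{equation}\label{BK}
\begin{gathered}
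(A_{2k-1},C_k),\quad(\so(n),\so(n-1)),\quad(B_3,G_2),\quad(D_4,G_2),\\
(G_2,A_2),\quad(F_4,D_4),\quad(F_4,B_4),\quad(E_6,F_4).
\end{gathered}
\end{equation}

\begin{proposition}\label{CX}
Let $\g$ be complex and not isomorphic to any $\sp(n,\C)$. A proper subalgebra $\h$ has {\rm(D)} if and only if it appears in rows {\rm(13)--(15)} or in Table 2.
\end{proposition}

\begin{proof}
Here $\p=i\kf$, and both $\Oc$ and $\Cc$ can be identified with the minimal nilpotent orbit. Assume (D). By Lemmas \ref{roots}(iii) and \ref{large}, the algebra $\kf_\h$ is large, and so is $\lf=\kf_\h+i\kf_\h$. There are no linear $K_H$-invariants, so $\lf$ is semisimple. By Lemma \ref{roots}(iii) it is simple. It is proper because $\h\ne\g$.

Since $\Oc\cap\lf^\perp=\emptyset$, the projection $\overline\Oc\to\lf$ is a finite morphism. By Lemma \ref{large}(iii) its image consists of nilpotent elements, and hence of finitely many $L$-orbits. So $L$ has an open orbit in $\Oc$, and $(\g,\lf)$ appears in \eqref{BK}.

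The space $i\p_\h\subset\kf$ is an irreducible $\kf_\h$-module. If it equals $\kf_\h$, then $\h=\lf$. Otherwise $\kf'=\kf_\h\oplus i\p_\h$ is a large subalgebra of $\kf$ in which $\kf_\h$ is symmetric. By the same argument, $\kf'_\C$ equals $\g$ or appears in \eqref{BK}. Hence $(\kf',\kf_\h)$ is one of
\[(\su(2k),\sp(k)),\quad(\so(n),\so(n-1)),\quad(\f_4,\so(9)),\quad(\e_6,\f_4)\]
with $\kf'=\kf$, or it is $(\so(9),\so(8))$ inside $\f_4$. The non-compact duals of these pairs are the remaining entries of the tables.

Conversely, for every entry the complexification of $\kf_\h$ appears in \eqref{BK}. For exceptional $\g$ its embedding is unique up to automorphism \cite{Dyn}. It has an open orbit on $\Cc$, so $\kf_\h$ is large.
\end{proof}

\section{The exceptional cases}\label{exc}

In this section $\g_\C$ is simple and exceptional. We prove:

\begin{proposition}\label{EX}
A proper subalgebra $\h$ has {\rm(D)} if and only if it is holomorphic, quaternionic, or appears in Table 2.
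\end{proposition}

\subsection{Signatures}
We recall three facts from the tables in \cite{Dyn} and \cite{CM}.
\begin{itemize}
\item An $\sl_2$-subalgebra of $\g_\C$ whose eigenvalues are at most $2$ has Dynkin index at most $3$.
\item The $\sl_2$-subalgebras of index $2$ form one conjugacy class, and there are none in $G_2$.
\item For $\g_\C$ simple, every embedding of an entry $\h_0$ of Table 2 has index one.
\end{itemize}
We also use that each quaternionic $\g\ne\g_{2(2)}$ has subalgebras $\su(2,1)$, $\g_{2(2)}$ and $\so(4,1)$ containing $\s$. They lie in the subalgebra $\so(4,4)$ considered in \cite{GW1}.

Call a simple algebra \emph{small} if it is $\su(k,1)$ with $k\ge1$, $\sl(3,\R)$ or $\g_{2(2)}$. For any other simple $\h$ we define $Y_\h\in\af_\h$ as follows. If $m_\h\ge2$, let $Y_\h=\beta_\h^\vee$. If $m_\h=1$, let $Y_\h$ be the sum of two orthogonal long coroots, taking those of $\varepsilon_1\pm\varepsilon_2$ for $\so(p,q)$. The $\pm2$-eigenspaces of $Y_\h$ generate a subalgebra $\so(a+1,b+1)$. We call the unordered pair $(a,b)$ the \emph{signature} of $\h$. It is read from the Satake diagram and recorded in Table 3.

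\begin{table}[ht]
\[\begin{array}{lc|lc|lc|lc}
\text{complex}&(0,2)&\sp(k,\R)&(1,2)&\f_{4(4)}&(3,4)&\sl(k,\R)&(2,2)\\
\sp(p,q)&(0,3)&\su(p,q)&(1,3)&\e_{6(2)}&(3,5)&\e_{6(6)}&(4,4)\\
\sl(k,\HH)&(0,4)&\so^*(2k)&(1,5)&\e_{7(-5)}&(3,7)&\e_{7(7)}&(5,5)\\
\f_{4(-20)}&(0,7)&\e_{6(-14)}&(1,7)&\e_{8(-24)}&(3,11)&\e_{8(8)}&(7,7)\\
\e_{6(-26)}&(0,8)&\e_{7(-25)}&(1,9)&&&\so(p,q)&(p-1,q-1)
\end{array}\]
\centerline{Table 3}
\end{table}

Write $\g[j]$ for the eigenspaces of $Y_\g$, and let $(a,b)$ with $a\le b$ be the signature of $\g$. Then $\g[2]=\R^{a,b}$. Its quadratic form is $Q(x)=\la\tau x,x\ra$ for a symmetric involution $\tau$. A computation in $\so(a+1,b+1)$ gives, with a constant $C\ne0$,
\begin{equation}\label{triple}
[[x,\theta y],x]=C\,\bigl(2\la x,y\ra x-Q(x)\tau y\bigr)\qquad(x,y\in\g[2]).
\end{equation}
If $a>0$, the minimal elements of $\g[2]$ are its non-zero null vectors. If $a=0$, all its non-zero vectors are minimal.

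\subsection{Subalgebras which are not small}

\begin{lemma}\label{sig}
Suppose that $\h$ has {\rm(D)} and is neither small nor holomorphic. Then we may take $Y_\g=Y_\h$. The space $\h[2]=\h\cap\g[2]$ is $\tau$-stable and contains a non-zero eigenspace of $\tau$.
\end{lemma}

\begin{proof}
The element $Y_\h$ belongs to an $\sl_2$-triple $(x,Y_\h,-\theta x)$ in $\h$. If $m_\h\ge2$, its index in $\g$ is even, and at most $3$ by Lemma \ref{roots}(ii). If $m_\h=1$, then $m_\g=1$, and $\g$ is not Hermitian by Lemma \ref{hol}. So Lemma \ref{roots}(iv) applies and $\h$ has index one. In both cases the triple has index $2$, and $Y_\h$ is conjugate to $Y_\g$.

Since the index is $2$, we have $Q(x)\ne0$. By \eqref{triple} the space $\h[2]$ is $\tau$-stable. So is its orthogonal complement in $\g[2]$, which contains no minimal element by Proposition \ref{D}(ii). Hence the complement is zero if $a=0$, and it lies in one eigenspace if $a>0$.
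\end{proof}

Thus the signature of $\h$ arises from that of $\g$ by keeping one non-zero entry and possibly lowering the other. We now consult Table 3.

\smallskip
\noindent$\bullet$ \emph{$\g$ is $\f_{4(-20)}$, $\e_{6(-14)}$ or $\e_{7(-25)}$.} Here $m_\h\ge2$, so $\h$ has signature $(0,b)$. This gives the entries of Table 2.

\smallskip
\noindent$\bullet$ \emph{$\g$ is quaternionic.} The three-dimensional eigenspace of $\tau$ and its $\theta$-image generate a subalgebra $\so(4,1)$. Lemma \ref{sig} shows that the $\so(4,1)$ containing $\s$ is conjugate to it. Hence $\h\supset\s$ whenever $\h[2]$ contains this eigenspace. Otherwise $\h$ has signature $(j,b)$ with $j\le2$. Then $\h$ is $\so(b+1,j+1)$, or $\sl(k,\HH)$ for $b=4$, or $\so^*(2k)$ for $b=5$, or $\f_{4(-20)}$ or $\e_{6(-14)}$ for $b=7$. Since $A_5\not\subset F_4$ and $D_6\not\subset E_6$, all cases which occur are in Table 2.

\smallskip
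\noindent$\bullet$ \emph{$\g$ is $\e_{6(-26)}$ or split of type $E$.} All restricted roots are long, so $\g[1]$ contains minimal elements. Hence $\h\cap\g[1]\ne0$, which excludes $\h=\so(p,q)$. For $\e_{6(-26)}$ no proper subalgebra is left. For the split forms we are left with
\[\sl(k,\HH),\ \f_{4(4)}\subset\e_{6(6)},\qquad \so^*(2k),\ \e_{6(2)}\subset\e_{7(7)},\qquad \f_{4(-20)},\ \e_{6(-14)},\ \e_{7(-5)}\subset\e_{8(8)}.\]
Since $A_7\not\subset E_6$ and $D_7\not\subset E_7$, these again appear in Table 2.

\subsection{Small subalgebras}
Let $\h$ be small and not holomorphic, and assume (D). Then $\g$ is quaternionic or split of type $E$. By Lemma \ref{roots}(iv), the long root spaces of $\h$ are long root spaces of $\g$. The space $\g(1)$ contains minimal elements, so $\h\ne\su(1,1)$.

If $\g=\g_{2(2)}$, the proper candidates are $\sl(3,\R)$ and $\su(2,1)$. The latter contains a compact $\su(2)$ of index one, which must be $\s$. From now on let $\g\ne\g_{2(2)}$.

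\subsubsection{The case of real rank two}
Here $\af_\h$ is spanned by a subsystem $A_2$ of long roots. Some long root of $\g$ is neither in this subsystem nor orthogonal to it. Its restriction $\mu$ is a shorter root of $\h$. Thus $\h=\g_{2(2)}$, and $\h\cap\g^\mu$ is a line.

If $\g$ is split of type $E$, then $\g^\mu$ is an irreducible module of dimension $9$, $15$ or $27$ for the centralizer of $\af_\h$. It contains two root spaces at an angle of $60^\circ$, hence a plane of minimal elements. This contradicts \eqref{identity}.

If $\g$ is quaternionic, then $\g^\mu$ is the Jordan algebra of Hermitian $3\times3$ matrices over $\R$, $\C$, $\HH$ or the octonions. Lemma \ref{unit} determines $\h\cap\g^\mu$. All long subsystems $A_2$ of $F_4$ are conjugate, so $\h$ is unique up to conjugation. It is therefore the quaternionic $\g_{2(2)}$.

\subsubsection{The case of real rank one}
Here $\h=\su(k,1)$ and $\dim\h(1)=2k-2$. By \eqref{identity},
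\begin{equation}\label{quarter}
|\pr x|^2=\tfrac14|x|^2\qquad(x\in\Oc\cap\g(1)).
\end{equation}
If $\g$ is split of type $E$, then $\g(1)$ has an orthonormal basis of minimal elements. Summing \eqref{quarter} over it gives $2k-2=\frac14\dim\g(1)$, which equals $5$, $8$ or $14$. We obtain $\su(5,1)\subset\e_{7(7)}$ and $\su(8,1)\subset\e_{8(8)}$.

Let $\g$ be quaternionic, with short roots of multiplicity $d=1,2,4,8$. Let $e\in\g(2)$ be normalized and define $\omega$ on $\g(1)$ by $[x,y]=\omega(x,y)e$. The algebra $\lf=[\g(0),\g(0)]$ is $\sp(3,\R)$, $\su(3,3)$, $\so^*(12)$ or $\e_{7(-25)}$, and $\dim\g(1)=6d+8$. We use two standard decompositions.
\begin{itemize}
\item The module $S^2\g(1)_\C$ is the sum of the Cartan square and $\lf_\C$. Hence the quadratic forms vanishing on $\Oc\cap\g(1)$ are exactly the forms $\omega([A,x],x)$ with $A\in\lf$.
\item Under $K_L$ we have $\g(1)=U_0\oplus U_1$, with irreducible summands of dimensions $2$ and $6d+6$. The central circle $T$ of $K_L$ acts on them with weights $\pm3$ and $\pm1$.
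\end{itemize}

The automorphism $\iota=\theta\circ\exp(\frac\pi2\ad(e+\theta e))$ preserves the grading, the inner product, $e$ and $\h$. It equals $\theta$ on $\lf$. On $\g(1)$ it is a complex structure commuting with $K_L$, and $\omega(x,y)$ is proportional to $\la\iota x,y\ra$. Taking for $A$ a generator of $T$, we find $3|x_0|^2=|x_1|^2$ for every minimal $x=x_0+x_1\in U_0\oplus U_1$.

By \eqref{quarter}, the form $|\pr x|^2-\frac14|x|^2$ equals $\omega([A,x],x)$ for a unique $A\in\lf$. The form is $\iota$-invariant, so $\theta A=A$. It is therefore $T$-invariant. Hence $\h(1)$ is the sum of its intersections with $U_0$ and $U_1$. Let their dimensions be $t_0\in\{0,2\}$ and $t_1$. Averaging \eqref{quarter} over $K_L$ gives
\[\frac14=\frac14\cdot\frac{t_0}2+\frac34\cdot\frac{t_1}{6d+6}.\]

If $t_0=2$, then $\h(1)=U_0$. So $\h$ is unique up to conjugation, and it is the quaternionic $\su(2,1)$. If $t_0=0$, then $k=d+2$. The values $d=2,4$ give $\su(4,1)$ and $\su(6,1)$. The value $d=8$ is excluded by rank.

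For $d=1$ we would have $\h_\C=\so(6,\C)\subset\so(9,\C)\subset\f_4^\C$. Here $\so(9,\C)$ is the centralizer of the central involution of $\operatorname{SU}(3,1)$, so it is defined over $\R$. Then $\h$ would act on $\R^9$ and be some $\so(p,6-p)$. But $\su(3,1)$ is not of this form.

This proves the ``only if'' part of Proposition \ref{EX}.

\subsection{The entries of Table 2 have (D)}
We first note that $\Oc\cap\g^\mu=\emptyset$ unless $\mu$ is the restriction of a long root. Indeed, given $e\in\Oc\cap\g^\mu$, choose $\af$ to contain $\af_\h$ and $H_e$. Then $e$ lies in a long root space. This settles $\sl(3,\R)\subset\g_{2(2)}$.

Next let $a<b$ and $\g\ne\e_{6(-26)}$. Let $\h$ be an entry of real rank one with $m_\h=b$. It has index one, so we may take $Y_\g=Y_\h$. The restricted root system of $\g$ is of type $F_4$, $C$ or $BC$, and its long roots take even values on $Y_\g$. So we only have to test the minimal elements of $\g[2]$. The form $Q$ is definite on $\h[2]$, and this space is $\tau$-stable by \eqref{triple}. Hence it is the $b$-dimensional eigenspace, and no minimal element of $\g[2]$ is orthogonal to it. Thus $\h$ has (D).

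This settles $\f_{4(-20)}$, $\e_{6(-14)}$ and $\e_{7(-25)}$. For quaternionic $\g$ it shows, with Lemma \ref{roots}(iii), that $\so(b+1,1)$ is large. All entries for these $\g$ contain such a subalgebra, except $\su(4,1)$ and $\su(6,1)$.

In each remaining case $\kf_\h$ contains a subalgebra $\mathfrak c$ of index one in an ideal $\kf'$ of $\kf$:
\[\begin{array}{c|cccccc}
\g&\e_{6(6)}&\e_{6(2)}&\e_{7(7)}&\e_{8(8)}&\e_{7(-5)}&\e_{8(8)}\\ \hline
\kf'&\sp(4)&\su(6)&\su(8)&\so(16)&\so(12)&\so(16)\\
\mathfrak c&\sp(3)&\su(4)&\su(5)&\so(9)&\su(6)&\su(8)
\end{array}\]
Let $D$ be the defining complex module of $\kf'$ and $E\subset D$ the standard module of $\mathfrak c$. For $e\in\Oc$, let $w$ be the $\kf'$-component of $e+\theta e$. It is conjugate to a multiple of the $\kf'$-highest weight of $\p_\C$. So it has two opposite eigenvalues on $D$, with eigenspaces of dimension $\frac12\dim D$.

We claim that $E$ meets both eigenspaces. In the first four columns this holds because $\dim E>\frac12\dim D$. In the last two, $\p_\C$ contains a copy of $E$, coming from $\p_\h$. So the half-spin module which occurs in $\p_\C$ is $\Lambda^{\rm odd}E$. Both eigenspaces of $w$ are then maximal isotropic subspaces in the family opposite to $E$. Since $\dim E$ is even, they meet $E$ in odd dimension.

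Thus the compression of $w$ to $E$ is not scalar, and $w$ is not orthogonal to $\mathfrak c$. Hence $\mathfrak c$ and $\h$ are large. This completes the proof of Proposition \ref{EX}.

\section{The discretely decomposable modules}

\subsection{Proof of Theorem \ref{main}}
By Corollary \ref{nec} and Propositions \ref{SL}, \ref{SO}, \ref{SP}, \ref{CX} and \ref{EX}, the conditions of the theorem are necessary. Conversely, they imply that $\h_{\rm n}$ has (D), and it remains to find a module. If $\h_{\rm n}$ is $0$ or $\g$, any module will do. This disposes of $\so(n,1)$, $\sl(n,\HH)$ and $\e_{6(-26)}$.

Let $\g=\so(p,q)$ with $p,q\ge3$. Then $\h_{\rm n}$ is simple by Lemma \ref{roots}(iii), and it satisfies \eqref{cone}. Let $\mathfrak q$ be the $\theta$-stable parabolic subalgebra defined by the rotation of a plane in $V_+$, with nilradical $\mathfrak u$. For $\lambda$ in the good range, the module $A_{\mathfrak q}(\lambda)$ is irreducible and unitary. Its associated variety is $K_\C(\mathfrak u\cap\p_\C)$, see \cite{K3}. This is the cone in \eqref{cone}, so Lemma \ref{AV}(ii) applies.

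For every other $\g$ there is an irreducible unitary module $X$ with $0\ne\AV(X)\subset\overline\Cc$. Equivalently, $X$ has Gelfand--Kirillov dimension $\dim\Cc$.
\begin{itemize}
\item For Hermitian $\g$ take the scalar highest weight module at the first non-zero Wallach point. In real rank one take a holomorphic discrete series.
\item For $\sl(n,\R)$ and $\sl(n,\C)$ take a constituent of a unitary degenerate principal series on projective space.
\item For the other complex algebras, and for the split and quaternionic exceptional algebras, take a minimal representation. See \cite{Tam} and the references there.
\item For $\sp(p,q)$ and $\f_{4(-20)}$ restrict the above module of $\su(2p,2q)$ or $\e_{6(-14)}$. By the Hermitian case it decomposes discretely. A constituent is infinite-dimensional by the Howe--Moore theorem. Its Gelfand--Kirillov dimension is at most $2p+2q-1$, respectively $11$, and this is $\dim\Cc$.
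\end{itemize}
Apply Lemma \ref{AV}(ii) with $K'=K_N$, where $\n$ is the normalizer of $\h_{\rm n}$. It shows that $X$ is discretely decomposable over $\h$.

If the centralizer of $\h_{\rm n}$ is compact, then $\h$ is large and we can take $K'=K_H$. The $K_H$-multiplicities are then finite, and so are the multiplicities over $\h$. \qed

\subsection{Proof of Theorem \ref{ds}}
Let $\Psi_{\rm n}$ be the set of non-compact roots in $\Psi$ and $\p^+$ the sum of their root spaces. The associated variety of the module is $K_\C\,\p^+$, see \cite{K3}. Let $J$ be the complex structure on $\p$ with $i$-eigenspace $\p^+$.

Suppose that the module is discretely decomposable, and let $P$ be the projection of $\p$ onto $\p_\h$. By Lemma \ref{AV}(i) the form $B(P\xi,\xi)$ vanishes on the maximal isotropic subspace $\p^+$. Hence $P\p^+\subset\p^+$, so $P$ commutes with $J$. For the same reason it commutes with every $K$-conjugate of $J$.

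Let $(Y_a)$ be an orthonormal basis of $\kf$, acting on $\p$. Then $P$ commutes with $\sum_a[Y_a,[Y_a,J]]$. Since $\sum_aY_a^2$ is scalar, $P$ commutes with $\sum_aY_aJY_a$.

Let $(x_j)$ be an orthonormal basis of $\p$ and put $\zeta=\sum_j[x_j,Jx_j]$. This is a non-zero multiple of $i\rho_{\rm n}$. For $z\in\p$ the Jacobi identity gives
\[[\zeta,z]=-2\sum_j[[z,x_j],Jx_j]=2\sum_{a,j}\la Y_az,x_j\ra\,Y_aJx_j=2\sum_aY_aJY_az.\]
So $P$ commutes with $\ad\zeta$, and likewise with all its $K$-conjugates. These span $\kf_\Psi$. Hence $\p_\h$ is $\kf_\Psi$-stable.

For the converse, let $W'$ be the Weyl group of the ideal of $\kf$ complementary to $\kf_\Psi$. It fixes $\rho_{\rm n}$. Let $\rho$ be half the sum of $\Psi$. Among all choices of one root from each opposite pair of non-compact roots, $\Psi_{\rm n}$ is the only one whose sum has maximal inner product with $\rho$. Therefore $W'$ preserves $\Psi_{\rm n}$.

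The $W'$-average of $\rho$ is thus positive on $\Psi_{\rm n}$. It is the sum of $\rho_{\rm n}$ and half the positive roots of $\kf_\Psi$, so it lies in $i\kf_\Psi$. Consequently all $K_\Psi$-invariants vanish on $\p^+$. As $K_\Psi$ is normal in $K$, they vanish on $K_\C\,\p^+$.

Now let $\p_\h$ be $\kf_\Psi$-stable. Then $K_\Psi$ normalizes the subalgebra generated by $\p_\h$. So it normalizes $\h_{\rm n}$ and the part of the center of $\h$ which lies in $\p$. Being connected, it centralizes the latter. Since $K_\Psi$ has no non-zero fixed vector in $\p$, the center of $\h$ is compact. Lemma \ref{AV}(ii) finishes the proof. \qed

\end{document}
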